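\documentclass[a4paper,10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bu}{\overline{u}}
\newcommand{\bff}{\overline{f}}
\newcommand{\bO}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}

\title{An escape function for the Vlasov-Navier-Stokes system in a 2D pipe:\\ a short proof of the existence and stability of regular equilibria}
\author{Claude}
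\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Glass, Han-Kwan and Moussa on the existence, exponential stability and local uniqueness of regular equilibria of the Vlasov-Navier-Stokes system near a small Poiseuille flow. The exit geometric condition is converted into a Lipschitz escape function. A single weighted $L^2$ inequality then confines the particles and provides a Lyapunov functional. The equilibria and their uniqueness come from a contraction.
\end{abstract}

\section{Introduction}

Clouds of small particles carried by a fluid are commonly described by coupling a kinetic equation with an equation of fluid mechanics \cite{ORourke}. The Vlasov-Navier-Stokes system is the basic example. It has global weak solutions \cite{BDGM}, which are unique in the plane and on the two-dimensional torus \cite{HMMM}. Their large time behavior is driven by the drag force, which contracts volumes in phase space and tends to concentrate the particles on a single velocity; see \cite{HMM,EHM,DS,BEH}. An absorbing boundary may remove the particles before this happens. Glass, Han-Kwan and Moussa \cite{GHM} showed that in a pipe with injection this leads to stable regular equilibria, and their method was later adapted to a half-space with gravity \cite{Ertz}. The aim of this paper is to simplify the proof of their theorem. We know of no proof other than the original one.

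\bigskip

In the pipe $\Omega:=(-L,L)\times(-1,1)$, the distribution function $f(t,x,v)$ and the fluid velocity $u(t,x)$ solve
\begin{gather}
\partial_t f+v\cdot\nabla_x f+\dv_v((u-v)f)=0, \label{Vlasov}\\
\partial_t u+(u\cdot\nabla)u-\nu\Delta u+\nabla p=\int_{\R^2}f\,(v-u)\,dv,\qquad \dv u=0. \label{NS}
\end{gather}
Let $n$ be the outward normal, let $\Sigma^\pm$ be the set of $(x,v)\in\partial\Omega\times\R^2$ such that $x$ is not a corner and $\pm v\cdot n(x)>0$, and let $\Gamma^l:=\Sigma^-\cap\{x_1=-L\}$. The boundary conditions are
\begin{equation}\label{BC}
u=u_p\ \text{ on }\partial\Omega,\qquad f=\psi\ \text{ on }\Sigma^-.
\end{equation}
Here $u_p(x):=u_{\max}(1-x_2^2)e_1$, with $u_{\max}>0$, is a Poiseuille flow. The function $\psi\ge0$ is continuous, has compact support in $\Gamma^l$, and is extended by $0$ to $\partial\Omega\times\R^2$. We state the result informally for now.

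\begin{thm}[Glass, Han-Kwan, Moussa]\label{main}
Let $u_p$ be a small enough Poiseuille flow.
\begin{itemize}
\item For suitable $\psi\neq0$, the system \eqref{Vlasov}--\eqref{BC} has a Lipschitz stationary solution $(\bu,\bff)$ near $(u_p,0)$, with $\bff\neq0$ (Theorem~\ref{thm:exist}).
\item This solution attracts at an exponential rate every Leray solution whose initial data are a small, suitably supported perturbation of it (Theorem~\ref{thm:stab}).
\item It is locally the only stationary solution (Theorem~\ref{thm:exist}).
\end{itemize}
\end{thm}

The precise statements correspond to Theorem~4.1, Theorem~5.2 and Corollary~5.3 of \cite{GHM}, all of which we prove in full for Poiseuille flows. The existence theorem of \cite{GHM} is also stated for other reference flows. We treat these too, with two adjustments explained in Remark~\ref{rem:compare}.

In \cite{GHM}, stability is proved by following the characteristics of regularizations of the unknown velocity. Three exit conditions are propagated over successive time windows, with the help of fourth moments, parabolic regularization and the Br\'ezis-Gallou\"et inequality, and the decay comes from a delayed Gronwall lemma. The equilibria are obtained from Schauder's theorem and Sard's lemma. We replace all this by three observations.
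\begin{enumerate}
\item An explicit formula turns the exit condition into a Lipschitz function $\Lambda$ which decreases along the reference characteristics. We estimate $f-\bff$ in $L^2$ with the weight $e^{a\Lambda}$. Letting $a\to\infty$ confines its support, and taking $a=8$ gives its decay. The characteristics of the unknown velocity never appear.
\item The $L^1_tL^\infty_x$ norm of $u-\bu$ is controlled by the energy alone, through Duhamel's formula.
\item The stationary drag force is a Lipschitz function of the fluid velocity from $L^2$ to $H^{-1}$, so that Banach's theorem gives existence and uniqueness together.
\end{enumerate}
The proof also gives slightly more. The perturbations need only be small in $L^2$, stability requires no transversality, and uniqueness requires $\psi$ to be small only in $L^\infty$.

From \cite{GHM} we keep the exit condition, the fixed point map, the equations for the perturbation and the idea of a continuity argument in $L^1_tL^\infty_x$. Escape functions come from scattering theory \cite{MRS}. Related weights were used for hyperbolic systems in \cite{CAB}, and for kinetic equations with boundaries in \cite{DD,JK}. The limit $a\to\infty$ is borrowed from the Davies-Gaffney method \cite{Davies}, and the semigroup bounds are of Fujita-Kato type \cite{FK}. The third observation is a stationary version of the estimates of Dobrushin \cite{Dob} and Loeper \cite{Loeper}, see also \cite{HMMM}.

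\bigskip

The paper is organized as follows. Section~\ref{sec:leray} recalls the notion of Leray solution and proves the $L^1_tL^\infty_x$ bound. Section~\ref{sec:exit} introduces the exit condition and the escape function. The equilibria are built in Section~\ref{sec:equi}, and their stability is proved in Section~\ref{sec:stab}. The Appendix contains the two classical results that we quote, the justification of an integration by parts, and some complements which are not needed for Theorem~\ref{main}.

\section{Leray solutions in the pipe}\label{sec:leray}

We write $z=(x,v)$, $\cO:=\Omega\times\R^2$, $\|\cdot\|_{W^{1,\infty}}:=\|\cdot\|_\infty+\|\nabla\cdot\|_\infty$ and
\[
b_u:=(v,u-v),\qquad \rho_f:=\int_{\R^2}f\,dv,\qquad j_f:=\int_{\R^2}fv\,dv .
\]
Note that $\dv b_u=-2$. All constants may depend on $\Omega$ and $\nu$. We say that $f$ solves $\partial_tf+\dv(b_uf)=S$ \emph{with inflow $\psi$} if
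\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\cO \big(f\,(\partial_t\phi+b_u\cdot\nabla\phi)+S\phi\big)+\int_0^\infty\!\!\int_{\Gamma^l}\psi\,\phi\,v_1=0
\end{equation}
for all $\phi\in C_c^\infty((0,\infty)\times\R^4)$ vanishing on $\Sigma^+$.

\begin{defi}\label{def:leray}
A \emph{Leray solution} is a pair $(u,f)$ with $\dv u=0$, $f\geq0$ and
\begin{gather*}
u-u_p\in C(\R_+;L^2(\Omega))\cap L^2_\loc(\R_+;H^1_0(\Omega)),\\
f\in C(\R_+;L^2(\cO))\cap L^\infty_\loc(\R_+;L^\infty(\cO)),\qquad |v|^2f\in L^\infty_\loc(\R_+;L^1(\cO)),
\end{gather*}
which solves \eqref{Vlasov} with inflow $\psi$, and \eqref{NS} against divergence-free test fields in $H^1_0(\Omega)$.
\end{defi}

This class contains the Leray solutions of \cite{GHM}. Their existence, proved there, is not part of Theorem~\ref{main} and will not be used. Splitting the integrals at $|v|=r$ and optimizing in $r$ gives, with $m_2:=\int f|v|^2dv$, the usual bounds $\rho_f\le C\|f\|_\infty^{1/2}m_2^{1/2}$ and $|j_f|\le C\|f\|_\infty^{1/4}m_2^{3/4}$. Since $u\in L^2_\loc(\R_+;L^4)$, every Leray solution satisfies
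\begin{equation}\label{drag}
j_f-\rho_fu\in L^2_\loc(\R_+;L^{4/3}(\Omega)).
\end{equation}

\begin{lem}\label{lem:stokes}
Let $w\in C(\R_+;L^2)\cap L^2_\loc(\R_+;H^1_0)$ be a divergence-free weak solution of $\partial_tw-\nu\Delta w+\nabla q=G$, with $G\in L^1_\loc(\R_+;L^{4/3})$. There is a constant $C$, depending only on $\Omega$ and $\nu$, such that for all $t\geq 0$
\[
\int_0^t\|w\|_\infty\,ds\le C\|w(0)\|_2+C\int_0^t\|G\|_{4/3}\,ds .
\]
\end{lem}

\begin{proof}
Let $A$ be the Stokes operator, with eigenvalues $\lambda_k>0$ and orthonormal eigenfunctions $\phi_k$, and set $P_t\phi:=\sum_k e^{-\nu\lambda_kt}(\phi,\phi_k)\phi_k$. By the $H^2$ bound of Theorem~\ref{thm:elliptic}, the inequalities of Agmon and Ladyzhenskaya give, on the domain of $A$,
\[
\|\phi\|_\infty^2\le C\|\phi\|_2\|A\phi\|_2,\qquad \|\phi\|_4^2\le C\|\phi\|_2\|A^{1/2}\phi\|_2 .
\]
Hence $\|P_t\|_{L^2\to L^\infty}\le Ct^{-1/2}e^{-ct}$ and $\|P_t\|_{L^2\to L^4}\le Ct^{-1/4}e^{-ct}$ for some $c>0$. By duality the second bound also holds from $L^{4/3}$ to $L^2$, so $P_t=P_{t/2}P_{t/2}$ satisfies $\|P_t\|_{L^{4/3}\to L^\infty}\le Ct^{-3/4}e^{-ct}$. Testing the equation with each $\phi_k$ gives $w(t)=P_tw(0)+\int_0^tP_{t-s}G(s)\,ds$. It remains to integrate in time, the kernels being integrable on $\R_+$.
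\end{proof}

\section{The exit condition and the escape function}\label{sec:exit}

\subsection{Definitions}

We extend a Lipschitz field $u$ from $\bO$ to $\R^2$ by composing it with the nearest point projection onto $\bO$. This preserves $\|u\|_\infty$ and $\|\nabla u\|_\infty$. The flow $Z_t=(X_t,V_t)$ of $b_u$ multiplies volumes by $e^{-2t}$, and
\begin{equation}\label{speed}
t\mapsto(|V_t|-R)_+\ \text{ is nonincreasing whenever }R\ge\|u\|_\infty .
\end{equation}
Let $\Sigma^0$ be the closed set of pairs $(x,v)$ such that $x$ lies on a closed side of $\Omega$ whose normal is orthogonal to $v$.

\begin{defi}\label{def:exit}
Let $K\subset\bO\times\R^2$ be compact. The field $u$ satisfies the \emph{exit condition} in time $T$ for $K$ if, for each $z\in K$, there is $t\in[0,T]$ such that $X_t(z)\notin\bO$. When $K\subset\Gamma^l$, we call $u$ \emph{non-grazing} for $K$ if no trajectory issued from $K$ meets $\Sigma^0$ before leaving $\bO$.
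\end{defi}

For a stationary field, each of the exit geometric conditions of \cite{GHM}, in time $T$ or less, implies the exit condition in time $T$.

\subsection{Poiseuille flows and perturbations}

The first half of the next lemma was observed in \cite{GHM}.

\begin{lem}\label{lem:poi}
If $|x_2+v_2|\neq1$ on $K$, then $u_p$ satisfies the exit condition for $K$ in some time $T$. Moreover $u_p$ is non-grazing for every compact $K\subset\Gamma^l$.
\end{lem}

\begin{proof}
We have $V_2=v_2e^{-t}$ and $X_2\to q:=x_2+v_2$. If $|q|>1$, the trajectory leaves $\bO$. If $|q|<1$, then $V_1\to u_{\max}(1-q^2)>0$ and it leaves as well. Being outside $\bO$ at a given time is an open condition on $z$, so compactness provides $T$. Along a trajectory issued from $\Gamma^l$ we have $V_1\ge v_1e^{-t}>0$, and $V_2$ vanishes only if $X_2\equiv x_2\in(-1,1)$. It therefore avoids $\Sigma^0$.
\end{proof}

\begin{lem}\label{lem:open}
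Let $u^\sharp$ satisfy the exit condition in time $T$ and be non-grazing for $K\subset\Gamma^l$. There is $\ep_0>0$ such that every Lipschitz $u$ with $\|u-u^\sharp\|_\infty\le\ep_0$ has the same two properties.
\end{lem}

\begin{proof}
Otherwise there are fields $u_n\to u^\sharp$, and trajectories $Z^n$ of $u_n$ issued from $K$ which stay in $\bO$ up to a time $t_n\le T$, with $t_n=T$ or $Z^n_{t_n}\in\Sigma^0$. By compactness and Gronwall's lemma, a subsequence converges to such a trajectory of $u^\sharp$, a contradiction.
\end{proof}

\subsection{The escape function}

\begin{lem}\label{lem:escape}
Let $U$ be a Lipschitz field satisfying the exit condition in time $T$ for $K$. There is an $\ell$-Lipschitz function $\Lambda:\R^4\to[0,T+1]$, for some $\ell>0$, such that $\Lambda\le T$ on $K$, the set
\[
N:=\{z\in\bO\times\R^2:\ \Lambda(z)<T+1\}
\]
is bounded, and for every field $u$ and every $z\in N$
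\begin{equation}\label{escape}
\limsup_{s\downarrow0}\frac{\Lambda(z+s\,b_u(z))-\Lambda(z)}{s}\le-1+\ell\,|u(x)-U(x)| .
\end{equation}
\end{lem}

\begin{proof}
Let $Z_t$ be the flow of $b_U$. The continuous function $\max_{0\le t\le T}\dist(X_t(z),\bO)$ is positive on $K$, hence at least some $\eta>0$ there. Take $R\ge\|U\|_\infty$ with $K\subset\{|v|\le R\}$, and define
\[
\Lambda_0(z):=\min_{0\le t\le T+1}\Big\{t+(T+1)\Big(1-\frac{\dist(X_t(z),\bO)}{\eta}\Big)_{\!+}\Big\},\qquad
\Lambda:=\min\big\{T+1,\ \Lambda_0+(|v|-R)_+\big\}.
\]
As a minimum of uniformly Lipschitz functions, $\Lambda_0$ is Lipschitz. Clearly $\Lambda\le T$ on $K$, and $|v|\le R+T+1$ on $N$.

Let $z\in N$. The time $t=0$ gives the value $T+1>\Lambda_0(z)$, so the minimum is reached at some $t^*>0$. For $0<s\le t^*$, using the time $t^*-s$ in the definition of $\Lambda_0(Z_sz)$ gives $\Lambda_0(Z_sz)\le\Lambda_0(z)-s$. With \eqref{speed} we get $\Lambda(Z_sz)\le\Lambda(z)-s$. Since $|z+s\,b_u(z)-Z_sz|\le s|u(x)-U(x)|+o(s)$, this proves \eqref{escape}.
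\end{proof}

In particular, if $u$ is Lipschitz and $\ell\|u-U\|_\infty\le1/2$, then $\Lambda$ decreases at rate at least $1/2$ along the trajectories of $u$ in $N$. Therefore
\begin{equation}\label{tube}
\text{trajectories of $u$ issued from $K$ stay in $\{\Lambda\le T\}$ until they leave $\bO$, at the latest at time $2T$.}
\end{equation}
The following proposition is all that we shall need to know about the time-dependent Vlasov equation.

\begin{prop}\label{prop:weight}
Let $U,\Lambda,\ell,N$ be as in Lemma~\ref{lem:escape}. Let $u\in L^1_\loc(\R_+;H^1\cap L^\infty(\Omega))$ and $S\in L^2_\loc(\R_+;L^2(\cO))$, and let $h\in C(\R_+;L^2(\cO))\cap L^\infty_\loc(\R_+;L^\infty(\cO))$ solve $\partial_th+\dv(b_uh)=S$ with inflow $0$. Assume that $h(0)$ and $S$ vanish where $\Lambda>T$, and set
\[
\mu(t):=\Big(\ell\|u(t)-U\|_\infty-\frac12\Big)_+,\qquad H(t):=\int_\cO h(t)^2e^{8(\Lambda-T)} .
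\]
As long as $\int_0^t\mu<1$, the function $h(t)$ vanishes outside $N$, and
\begin{equation}\label{kinetic}
H'+H\le8\mu H+\|S\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
For $a>0$, let $\varphi:=e^{a(\Lambda-T)}$ and $H_a:=\int_\cO h^2\varphi$. Multiplying the equation by $2h\varphi$ and dropping the outgoing flux, which is justified in Lemma~\ref{lem:L2}, we get
\[
H_a'\le\int_\cO h^2\varphi\,(2+a\,b_u\cdot\nabla\Lambda)+2\int_\cO hS\varphi .
\]
Almost everywhere in $N$ we have $b_u\cdot\nabla\Lambda\le\mu-1/2$, by \eqref{escape}. Almost everywhere in $\cO\setminus N$ we have $\nabla\Lambda=0$, because $\Lambda$ is maximal there. Finally $\varphi\le1$ where $S\ne0$, so $2hS\varphi\le h^2\varphi+S^2$. Thus
\begin{equation}\label{weighted}
H_a'+\frac a2\int_Nh^2\varphi\le(3+a\mu)H_a+\|S\|_2^2 .
\end{equation}
Since $H_a(0)\le\|h(0)\|_2^2$, Gronwall's lemma gives
\[
\int_\cO h(t)^2\exp\Big(a\Big(\Lambda-T-\int_0^t\mu\Big)\Big)\le e^{3t}\Big(\|h(0)\|_2^2+\int_0^t\|S\|_2^2\Big).
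\]
The right-hand side does not depend on $a$. Letting $a\to\infty$, we find that $h(t)=0$ almost everywhere in $\{\Lambda>T+\int_0^t\mu\}$. This set contains $\cO\setminus N$ when $\int_0^t\mu<1$, and then \eqref{weighted} with $a=8$ is \eqref{kinetic}.
\end{proof}

\section{Existence and uniqueness of nontrivial equilibria}\label{sec:equi}

\subsection{Statement of the result}

As in \cite{GHM}, let $\cE$ be the space of fields $u\in C^1(\bO)$ for which $\|u\|_\cE:=\|u\|_{W^{1,\infty}}+\|u/(1-x_2^2)\|_\infty$ is finite. If $w=0$ on $\partial\Omega$, then $\|w\|_\cE\le2\|w\|_{W^{1,\infty}}$. Unless otherwise stated, a stationary solution is a pair of bounded Lipschitz functions. In this section $u_p$ may be replaced in \eqref{BC} by any stationary solution $u^\sharp\in\cE$ of the unforced Navier-Stokes equations.

\begin{thm}\label{thm:exist}
There are constants $c_1>0$ and $c_2=c_2(T,R)>0$ with the following property. Assume that $\|u^\sharp\|_{W^{1,\infty}}\le c_1$, and that $u^\sharp$ satisfies the exit condition in time $T$ and is non-grazing for a compact set $K\subset\Gamma^l\cap\{|v|\le R\}$. Let $\ep_0\le c_1$ be as in Lemma~\ref{lem:open}, and let $\ep>0$. If $\psi$ is Lipschitz, $\Supp\psi\subset K$ and $\|\psi\|_\infty\le c_2\min(\ep,\ep_0)$, then there is a stationary solution $(\bu,\bff)$ with boundary data $(u^\sharp,\psi)$, such that $\bu\in\cE$, $\bff\ge0$ has compact support, and
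\[
\|\bu-u^\sharp\|_\cE+\|\bff\|_\infty\le\ep,\qquad \|\bff\|_{W^{1,\infty}}\le C(T,K)\|\psi\|_{W^{1,\infty}} .
\]
It is the only stationary solution $(u,f)$ with these boundary data such that $\|u-\bu\|_{W^{1,\infty}}\le\ep_0/2$.
\end{thm}

\begin{rem}\label{rem:compare}
In \cite[Theorem~4.1]{GHM} the threshold for $\|\psi\|_\infty$ is stated to depend only on $\Omega,T,R,\ep$, and the exit condition allows a trajectory to touch the boundary tangentially before its final exit. For Poiseuille flows we obtain that statement, by Lemma~\ref{lem:poi} and Section~\ref{sec:compl}(a). For other fields $u^\sharp$ we depart from it in two ways. First, our threshold depends on $u^\sharp$ and $K$ through $\ep_0$, as does the one produced by the proof in \cite[Section~4.2]{GHM}. Second, we exclude grazing. Without this assumption a bounded equilibrium still exists, but the Lipschitz conclusion can fail; see Section~\ref{sec:compl}(b) and (c).
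\end{rem}

\subsection{The stationary Vlasov equation}

Let $u$ be Lipschitz. For $z\in\cO$ and $y\in K$ set
\[
\tau_-(z):=\inf\{t>0:X_{-t}(z)\notin\Omega\},\qquad \tau_+(y):=\inf\{t>0:X_t(y)\notin\Omega\}.
\]
We define $g_u(z):=e^{2\tau_-(z)}\psi(Z_{-\tau_-(z)}z)$ if $\tau_-(z)<\infty$, and $g_u(z):=0$ otherwise. Equivalently, $g_u(Z_ty)=e^{2t}\psi(y)$ for $y\in K$ and $0<t<\tau_+(y)$, and $g_u=0$ elsewhere. On this range the map $(t,y)\mapsto Z_ty$ is injective, with Jacobian $v_1e^{-2t}$ by Liouville's formula, where $y=(x,v)$. Hence
\begin{equation}\label{flux}
\int_\cO g_u\,\Phi=\int_K\psi(y)\,v_1\int_0^{\tau_+(y)}\Phi(Z_ty)\,dt\,dy .
\end{equation}

\begin{lem}\label{lem:formula}
If $f$ is Lipschitz, $\dv(b_uf)=0$ in $\cO$ and $f=\psi$ on $\Sigma^-$, then $f=g_u$ almost everywhere.
\end{lem}

\begin{proof}
The function $e^{-2t}f(Z_tz)$ is constant while $X_t\in\Omega$, as one sees by mollifying $f$. If $\tau_-(z)<\infty$, the point $Z_{-\tau_-(z)}z$ lies in the closure of $\Sigma^-$, where $f=\psi$ by continuity, so $f(z)=g_u(z)$. If $\tau_-(z)=\infty$, then $\frac d{dt}(X+V)=u(X)$ gives $|V_{-t}|\le|v|+\operatorname{diam}\Omega+t\|u\|_\infty$. So $Z_{-t}$, which multiplies volumes by $e^{2t}$, sends $\{\tau_-=\infty,\ |v|\le r\}$ into a set of volume $O(t^2)$. This set is therefore negligible for every $r$.
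\end{proof}

We call $u$ \emph{admissible} if $\|u\|_{W^{1,\infty}}\le1$ and if $u$ satisfies the exit condition in time $T$ and is non-grazing for $K$. Then $\tau_+\le T$, and by \eqref{speed}
\begin{equation}\label{gbound}
0\le g_u\le e^{2T}\|\psi\|_\infty,\qquad \Supp g_u\subset\{|v|\le R+1\}.
\end{equation}
At time $\tau_+(y)$ the trajectory crosses a side of $\Omega$ transversally. Hence $\tau_+(y)$ depends continuously on $y$ and on the admissible field $u$, for the uniform topology.

\begin{lem}\label{lem:lip}
If $u$ is admissible, then $\|g_u\|_{W^{1,\infty}}\le C(T,K)\|\psi\|_{W^{1,\infty}}$, $\dv(b_ug_u)=0$ in $\cO$, and $g_u=\psi$ on $\Sigma^-$.
\end{lem}

\begin{proof}
The function $g_u$ vanishes outside the compact set $Q:=\{Z_ty:y\in K,\ 0\le t\le\tau_+(y)\}$, and $Q\cap\Sigma^-=K$. Let $z=Z_ty$ with $y\in K$ and $0\le t<\tau_+(y)$. The backward trajectory of $z$ stays in $\Omega$ until it crosses $\Gamma^l$ at $y$, with $v_1\ge\alpha:=\min_Kv_1>0$. So for $z'\in\cO$ near $z$, the time $\tau_-(z')$ is the unique root $s$ near $t$ of $(X_{-s}(z'))_1=-L$, and the derivative in $s$ of the left-hand side is at most $-\alpha/2$. Since the flow is $C(T)$-Lipschitz, $\tau_-$ and $Z_{-\tau_-}$ are $C(T,K)$-Lipschitz near $z$. The asserted bound thus holds locally with a uniform constant, hence globally because $\cO$ is convex. The case $t=0$ gives the boundary values on $K$, and the equation holds because $e^{-2t}g_u(Z_tz)$ is constant.
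\end{proof}

\begin{lem}\label{lem:dep}
Assume that $u_\theta:=u_0+\theta w$ is admissible for all $\theta\in[0,1]$, and write $g_\theta:=g_{u_\theta}$. Then
\[
\|\rho_{g_1}-\rho_{g_0}\|_{H^{-1}}+\|j_{g_1}-j_{g_0}\|_{H^{-1}}\le C(T,R)\|\psi\|_\infty\|w\|_2 .
\]
\end{lem}

\begin{proof}
Let $\phi\in C_c^\infty(\Omega)$, and let $\Phi$ be $\phi(x)$ or $v_i\phi(x)$. Fix $y\in K$, let $Z^\theta_t$ and $\tau^\theta$ be its trajectory and exit time for $u_\theta$, and set $I(\theta):=\int_0^{\tau^\theta}\Phi(Z^\theta_t)\,dt$. Since $\tau^\theta$ is continuous and $\Phi$ vanishes for $x$ near $\partial\Omega$, the upper limit can be frozen locally in $\theta$. Gronwall's lemma gives $|Z^{\theta'}_t-Z^\theta_t|\le C|\theta'-\theta|\int_0^t|w(X^\theta_s)|\,ds$ for $t\le T$. So $I$ is Lipschitz, and for almost every $\theta$
\[
|I'(\theta)|\le C\int_0^{\tau^\theta}|\nabla\Phi(Z^\theta_t)|\,dt\ \int_0^{\tau^\theta}|w(X^\theta_t)|\,dt .
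\]
We integrate against $\psi\,v_1\,dy\,d\theta$. The Cauchy-Schwarz inequality, \eqref{flux} and \eqref{gbound} give
\[
\Big|\int_\cO(g_1-g_0)\Phi\Big|\le CT\int_0^1\Big(\int_\cO g_\theta|\nabla\Phi|^2\Big)^{1/2}\Big(\int_\cO g_\theta|w|^2\Big)^{1/2}d\theta\le C\|\psi\|_\infty\|\phi\|_{H^1}\|w\|_2 .\qedhere
\]
\end{proof}

\subsection{The fixed point}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Take $c_1\le1/2$. The convex set
\[
B:=\{w\in H^1_0(\Omega):\ \dv w=0,\ \|w\|_{W^{1,\infty}}\le\ep_0\}
\]
is closed in $H^1_0(\Omega)$. For $w\in B$, the field $u:=u^\sharp+w$ is admissible by Lemma~\ref{lem:open}. Let $\cT w$ be the divergence-free solution in $H^1_0(\Omega)$ of
\[
-\nu\Delta\cT w+\nabla q=(u^\sharp\cdot\nabla)u^\sharp-(u\cdot\nabla)u+j_{g_u}-\rho_{g_u}u .
\]
By Lemmas~\ref{lem:formula} and~\ref{lem:lip}, the stationary solutions $(u,f)$ with $u-u^\sharp\in B$ are exactly the pairs $(u,g_u)$ for which $u-u^\sharp$ is a fixed point of $\cT$. Theorem~\ref{thm:elliptic} and \eqref{gbound} show that $\cT w\in C^1(\bO)$ and
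\begin{equation}\label{ball}
\|\cT w\|_{W^{1,\infty}}\le C_0c_1\|w\|_{W^{1,\infty}}+C_*\|\psi\|_\infty ,
\end{equation}
where $C_0$ depends only on $\Omega,\nu$, and $C_*=C_*(T,R)$. For $w_0,w_1\in B$ we have
\[
\|(u_1\cdot\nabla)u_1-(u_0\cdot\nabla)u_0\|_2\le Cc_1\|\nabla(w_1-w_0)\|_2,\qquad
\rho_{g_1}u_1-\rho_{g_0}u_0=(\rho_{g_1}-\rho_{g_0})u_0+\rho_{g_1}(w_1-w_0),
\]
and multiplication by $u_0$ is bounded on $H^{-1}$. So Lemma~\ref{lem:dep} and the energy estimate for the Stokes problem give, after enlarging $C_0$ and $C_*$,
\[
\|\nabla(\cT w_1-\cT w_0)\|_2\le\big(C_0c_1+C_*\|\psi\|_\infty\big)\|\nabla(w_1-w_0)\|_2 .
\]
Choose $c_1$ so that $C_0c_1\le1/2$, and set $c_2:=(4C_*+e^{2T})^{-1}$. Then $\cT$ maps $B$ into itself and is a contraction with ratio $3/4$. By \eqref{ball}, its unique fixed point satisfies $\|w\|_{W^{1,\infty}}\le2C_*\|\psi\|_\infty\le\ep_0/2$. The pair $\bu:=u^\sharp+w$, $\bff:=g_{\bu}$ has all the required properties, by \eqref{gbound} and Lemma~\ref{lem:lip}.
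\end{proof}

\section{Local stability}\label{sec:stab}

Let $\kappa>0$ be such that $\kappa\|w\|_2^2\le\|\nabla w\|_2^2$ on $H^1_0(\Omega)$, and set $K_\Omega:=\nu\kappa/2$.

\begin{thm}\label{thm:stab}
Let $u_p$ be a Poiseuille flow with $\|\nabla u_p\|_\infty\le K_\Omega$, satisfying the exit condition in time $T$ for two compact sets $K_1\subset\Gamma^l$ and $K_2\subset\bO\times\R^2$. There are $\ep_*,\ep_1,C,\lambda>0$ with the following property. Let $(\bu,\bff)$ be a stationary solution of \eqref{Vlasov}--\eqref{BC} with $\Supp\psi\subset K_1$ and
\[
\|\bu-u_p\|_{W^{1,\infty}}+\|\bff\|_{W^{1,\infty}}\le\ep_* .
\]
Then every Leray solution $(u,f)$ with the same boundary data, and with
\[
\Supp(f(0)-\bff)\subset K_2,\qquad \delta:=\|u(0)-\bu\|_2+\|f(0)-\bff\|_2\le\ep_1,
\]
satisfies $\|u(t)-\bu\|_2+\|f(t)-\bff\|_2\le C\delta e^{-\lambda t}$ for all $t\ge0$.
\end{thm}

Since $K_2$ has finite measure, this covers perturbations of $\bff$ which are small in $L^\infty$, as in \cite{GHM}.

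\begin{proof}
Let $\Lambda,\ell,N$ be given by Lemma~\ref{lem:escape} for $U=u_p$ and $K=K_1\cup K_2$, and assume that $\ep_*\le\min(1,1/(2\ell),\nu\kappa/4)$. The constants below depend only on $u_p$, $K$ and $T$. By Lemma~\ref{lem:formula} and \eqref{tube}, $\bff$ vanishes where $\Lambda>T$.

\medskip
\noindent\textbf{Step 1. The perturbation.} The functions $w:=u-\bu$ and $h:=f-\bff$ solve
\begin{align*}
\partial_tw-\nu\Delta w+\nabla q&=G:=-(u\cdot\nabla)w-(w\cdot\nabla)\bu-\rho_fw+\int_{\R^2}h\,(v-\bu)\,dv,\\
\partial_th+\dv(b_uh)&=S:=-w\cdot\nabla_v\bff,
\end{align*}
with $w=0$ on $\partial\Omega$ and inflow $0$ for $h$. By \eqref{drag} and $\|(u\cdot\nabla)w\|_{4/3}\le\|u\|_4\|\nabla w\|_2$, we have $G\in L^1_\loc(\R_+;L^{4/3})$. Lemma~\ref{lem:stokes} shows that
\[
m(t):=\ell\int_0^t\|w\|_\infty\,ds
\]
is finite and continuous. Let $t^\star:=\sup\{t:m(t)<1\}>0$. Proposition~\ref{prop:weight} applies, with $\mu\le\ell\|w\|_\infty$. So on $[0,t^\star)$, $h$ is supported in a fixed bounded set and \eqref{kinetic} holds. Note that $H$ is comparable to $\|h\|_2^2$, and that $\|S\|_2\le C\ep_*\|\nabla w\|_2$.

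\medskip
\noindent\textbf{Step 2. The Lyapunov functional.} By \eqref{drag} and Ladyzhenskaya's inequality, $G\in L^2_\loc(\R_+;H^{-1})$, so we may test the first equation with $w$. The term $(u\cdot\nabla)w$ does not contribute, $\rho_f\ge0$, and $\|\nabla\bu\|_\infty\le3\nu\kappa/4$. Hence, on $[0,t^\star)$,
\[
\frac12\frac d{dt}\|w\|_2^2+\frac\nu4\|\nabla w\|_2^2\le C\|h\|_2\|w\|_2,\qquad\text{so that}\qquad
\frac d{dt}\|w\|_2^2+\frac\nu4\|\nabla w\|_2^2\le\beta H
\]
for some $\beta>0$ independent of $\ep_*$. Set
\[
E:=\|w\|_2^2+2\beta H,\qquad D:=\frac\nu8\|\nabla w\|_2^2+\beta H,
\]
and fix $\ep_*$ so small that $2\beta\|S\|_2^2\le\frac\nu8\|\nabla w\|_2^2$. Adding $2\beta$ times \eqref{kinetic}, we obtain
\[
E'+D\le8\mu E .
\]
By Poincar\'e's inequality, $D\ge4\lambda E$ for some $\lambda>0$. We multiply by $\exp(2\lambda t-8\int_0^t\mu)$ and integrate. Since $\int_0^t\mu<1$, this gives for $t<t^\star$
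\begin{equation}\label{decay}
e^{2\lambda t}E(t)+\frac12\int_0^te^{2\lambda s}D(s)\,ds\le e^8E(0)\le C\delta^2 .
\end{equation}

\noindent\textbf{Step 3. The continuity argument.} On $[0,t^\star)$ we have $\|\rho_f\|_2\le C(1+\|h\|_2)$ and $\|u\|_4\le C(1+\|\nabla w\|_2)$. Therefore
\[
\|G\|_{4/3}\le\|u\|_4\|\nabla w\|_2+C\|w\|_2+\|\rho_f\|_2\|w\|_4+C\|h\|_2\le C(D^{1/2}+D).
\]
By \eqref{decay}, $\int_0^tD\le C\delta^2$ and, with the Cauchy-Schwarz inequality, $\int_0^tD^{1/2}\le C\delta$. Lemma~\ref{lem:stokes} now gives $m(t)\le C(\delta+\delta^2)$ on $[0,t^\star)$, which is at most $1/2$ if $\ep_1$ is small. As $m$ is continuous, $t^\star=\infty$, and \eqref{decay} is the desired estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\|u_p\|_{W^{1,\infty}}\le\min(c_1,K_\Omega)$. Let $K_1\subset\Gamma^l$ and $K_2\subset\bO\times\R^2$ be compact sets for which $u_p$ satisfies the exit condition; Lemma~\ref{lem:poi} provides such sets with nonempty interior, and shows that $u_p$ is non-grazing for $K_1$. For any $\psi\neq0$ supported in $K_1$ and small in $W^{1,\infty}$, Theorem~\ref{thm:exist} gives a locally unique equilibrium with $\bff\ne0$. It lies within $\ep_*$ of $(u_p,0)$, so Theorem~\ref{thm:stab} applies to it.
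\end{proof}

\section{Appendix}

\subsection{Two classical results}

The first result is the regularity of the Stokes problem in a convex polygon. See \cite{KO} for $r=2$ and \cite[Section~7.3]{Grisvard} for $r>2$.

\begin{thm}\label{thm:elliptic}
For $r=2$, and for some $r>2$, the divergence-free solution $w\in H^1_0(\Omega)$ of $-\nu\Delta w+\nabla q=F$ satisfies $\|w\|_{W^{2,r}}\le C\|F\|_r$. In particular, if $F$ is bounded, then $w\in C^1(\bO)$ and $\|w\|_{W^{1,\infty}}\le C\|F\|_\infty$.
\end{thm}

The second is the interior renormalization property given by the commutator lemma \cite[Lemma~II.1]{DPL}.

\begin{thm}\label{thm:dpl}
Let $\omega\subset\R^4$ be open, and let $b\in L^1_\loc(\R_+;W^{1,1}_\loc(\omega))$ satisfy $\dv b=-2$. If $h\in L^\infty_\loc$ and $S\in L^1_\loc$ satisfy $\partial_th+\dv(bh)=S$ in $\mathcal D'((0,\infty)\times\omega)$, then $\partial_th^2+\dv(bh^2)=2h^2+2hS$ in the same sense.
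\end{thm}

\subsection{Integration by parts in the kinetic equation}

\begin{lem}\label{lem:L2}
Let $u,h,S$ be as in Proposition~\ref{prop:weight}, and let $\varphi\ge0$ be Lipschitz on $\R^4$ and constant on $\cO$ for large $|v|$. Then, in $\mathcal D'(0,\infty)$,
\[
\frac d{dt}\int_\cO h^2\varphi\le\int_\cO h^2\,(2\varphi+b_u\cdot\nabla\varphi)+2\int_\cO hS\varphi .
\]
\end{lem}

\begin{proof}
Extend $h$ and $S$ by $0$, and $u$ by a Sobolev extension operator. By \eqref{weak} with inflow $0$, Theorem~\ref{thm:dpl} applies with $\omega=\R^4\setminus\overline{\Sigma^+}$. For each side of $\Omega$, let $n_i$ be its outward normal, $d_i(x)$ the distance to the line containing it, and $D_i:=d_i+(v\cdot n_i)_-$. Take a smooth nondecreasing $\theta$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $\theta_k:=\prod_{i=1}^4\theta(kD_i)$ is Lipschitz, vanishes near $\overline{\Sigma^+}$, and tends to $1$ in $\cO$.

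In $\cO$, the derivative $b_u\cdot\nabla D_i$ equals $-v\cdot n_i<0$ where $v\cdot n_i>0$, and $-u\cdot n_i$ where $v\cdot n_i<0$. Therefore
\[
b_u\cdot\nabla\theta_k\le Ck\|u\|_\infty\sum_{i=1}^4\mathbf 1_{\{d_i\le2/k,\ |v\cdot n_i|\le2/k\}},
\]
and the right-hand side has integral $O(\|u\|_\infty/k)$ on bounded subsets of $\cO$. We test the equation for $h^2$ with $\chi(t)\varphi(z)\theta_k(z)\zeta(z/r)$, where $0\le\chi\in C_c^\infty(0,\infty)$, and $0\le\zeta\in C_c^\infty(\R^4)$ equals $1$ on the unit ball. We let $k\to\infty$, and then $r\to\infty$. The error due to $\zeta$ is at most $C\int\chi\,(1+\|u\|_\infty)\int_{|z|\ge r}h^2\,dz\,dt$, which tends to $0$.
\end{proof}

\subsection{Complements on the hypotheses of Theorem~\ref{thm:exist}}\label{sec:compl}

\noindent\textbf{(a) A uniform threshold for Poiseuille flows.} \emph{If $u^\sharp=u_p$ satisfies the exit condition in time $T-1$ for $K$, Theorem~\ref{thm:exist} holds with $\ep_0$ depending only on $\Omega$, $\nu$ and $T$.}

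It suffices to show that $u=u_p+w$ is admissible for all $w\in B$, with such an $\ep_0$. We have $|w(x)|\le\ep_0\min(|x_1+L|,|x_2-1|,|x_2+1|)$. Let $Z$ and $Z^p$ be the trajectories of $u$ and $u_p$ issued from $(x,v)\in K$.

By Gronwall's lemma, $(X_2,V_2)$ cannot reach $(\pm1,0)$. Let $M(t):=\max_{s\le t}e^sV_1(s)$. While $V_1>0$ and $t\le T$, we have $0\le X_1+L\le M$ and $(e^tV_1)'\ge-\ep_0e^tM$, whence $e^tV_1\ge(1-\ep_0e^T)M$. So if $\ep_0e^T<1$, then $V_1>0$ on $[0,T]$, and $Z$ avoids $\Sigma^0$ up to time $T$.

Next, $X^p$ is outside $\bO$ at some time $t_0\le T-1$. Suppose that $X_1^p(t_0)>L$. Since $e^tV_1^p$ is nondecreasing and bounds $X^p_1+L$, it exceeds $2L$ after $t_0$. Thus $X_1^p(T)\ge L+2Le^{-T}$, while $|X-X^p|\le C(T)\ep_0$. Otherwise, say, $X^p_2(t_0)>1$. Then $0<1-x_2<v_2$, $|X_2^p-1|\le v_2$ at all times, and $X_2^p(T)\ge1+v_2e^{-T}$. The difference $Y:=X_2-X_2^p$ satisfies $|Y''+Y'|\le\ep_0(v_2+|Y|)$, so $|Y|\le C(T)\ep_0v_2$. In both cases $X_T\notin\bO$ if $\ep_0$ is small in terms of $L$ and $T$.

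\medskip
\noindent\textbf{(b) Existence with grazing.} \emph{Under the exit condition alone, for $\|\psi\|_\infty$ small, there is still an equilibrium in $\cE\times L^\infty(\cO)$ with compactly supported $\bff$ and $\|\bu-u^\sharp\|_\cE+\|\bff\|_\infty\le\ep$.}

Take $\Lambda$ for $U=u^\sharp$, and $\ep_0:=\min(c_1,1/(2\ell))$. By \eqref{tube}, the bounds \eqref{gbound} and \eqref{ball} hold with $2T$ in place of $T$, and $g_u$ vanishes where $\Lambda>T$. Since $Z_{\tau_+(y)}y\in\overline{\Sigma^+}$, formula \eqref{flux} shows that $g_u$ is a weak solution with inflow $\psi$. If $w_n\to w$ uniformly in $B$, any weak-$\star$ cluster point $g$ of $g_{u_n}$ is also such a solution and vanishes where $\Lambda>T$. Inequality \eqref{kinetic} for the time-independent function $h=g-g_u$ gives $g=g_u$. So $\cT w_n\rightharpoonup\cT w$ in $H^1_0$. As $B$ is compact for the uniform topology, $\cT$ is continuous for this topology, and Schauder's theorem applies.

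\medskip
\noindent\textbf{(c) Grazing may destroy Lipschitz regularity.} Take $u^\sharp=-u_p$. A particle injected near $x_2=v_2=0$ slows down and turns back, and the maximum of $X_1$ increases with $v_1$. Let $v_*$ be such that this maximum is $L$ for $y_*=((-L,0),(v_*,0))$. Let $K\subset\Gamma^l$ be a small closed ball centered at $y_*$, with $\psi>0$ in its interior. Every trajectory issued from $K$ leaves $\bO$ transversally in bounded time: through $x_1=L$ if $\max X_1>L$, and through $x_1=-L$ otherwise. So the lateral exit geometric condition of \cite{GHM} holds.

If $\bu$ is Lipschitz and uniformly close to $u^\sharp$, the intermediate value theorem gives a trajectory of $\bu$, issued from $\{\psi>0\}$, which first returns to the boundary at a point where $X_1=L$ and $V_1=0$. A Lipschitz solution $\bff$ would be positive at this point. It would also vanish there, because the point is a limit of points of $\Sigma^-\setminus\Gamma^l$. So no Lipschitz equilibrium is close to $(u^\sharp,0)$.

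\end{document}
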